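\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def \F {\mathbf{F}_2}
\def \LL {\mathfrak{L}}
\def \s {\sigma}
\def \a {\alpha}
\def \b {\beta}
\def \l {\lambda}
\def \bq {\begin{equation}}
\def \eq {\end{equation}}
\newcommand{\li}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Free Moufang loops and alternative rings:\\ a special identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an identity in four variables that holds in the loop of invertible elements of every alternative ring and in every Moufang loop of odd exponent, but fails in a finite Moufang loop of exponent 4. Hence a free Moufang loop of rank at least 4 cannot be embedded into an alternative ring. This answers a question of Shestakov.
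\end{abstract}

\section{Introduction}
\hspace{\parindent}
A {\it Moufang loop} is a loop with the identity
$$
xy\cdot zx=(x\cdot yz)x .
$$
Such a loop also satisfies $(xyx)z=x(y\cdot xz)$ and $z(xyx)=(zx\cdot y)x$. It is {\it diassociative}, that is, any two of its elements generate a group, and every loop isotopic to it is again Moufang \cite[Ch.~VII]{Br}. We denote by $F_n$ the free Moufang loop of rank $n\leq\infty$.

The basic example is the loop $U(A)$ of invertible elements of a unital alternative ring $A$. Every group lies in its group ring, and one would like to study Moufang loops through alternative rings in the same way. Shestakov \cite{Sh} showed that some Moufang loops cannot be embedded into any $U(A)$. His examples, however, are quotients of the loops $U({\bf O})$ of octonion algebras. So they leave open the following question, raised in the same paper.

\smallskip
{\bf Problem.} {\em Is every Moufang loop a homomorphic image of a subloop of some $U(A)$? Equivalently, do the loops $U(A)$ generate the variety of all Moufang loops?}
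\smallskip

This amounts to asking whether free Moufang loops can be embedded into loops $U(A)$. Let us call a loop identity {\it special} if it holds in every $U(A)$ but not in every Moufang loop. Such an identity would be a counterpart of Glennie's identity for Jordan algebras \cite{Gle}. We show that special identities exist.

For elements $x,y,u$ of a Moufang loop put
$$
x\circ_u y=(x\cdot yu)u^{-1},
$$
and let
\bq\label{abc}
a=(x\circ_u y)(xy)^{-1},\qquad b=(y\circ_u x)(xy)^{-1},\qquad c=(yx)(xy)^{-1}.
\eq
Our identity, in the four variables $x,y,u,z$, is
\bq\label{main-id}
(a\circ_z b)\circ_z c=a\circ_z(b\circ_z c).
\eq

\begin{thm}\label{t1}
Identity (\ref{main-id}) holds in $U(A)$ for every unital alternative ring $A$, and it fails in a finite Moufang $2$-loop of exponent $4$. Therefore the loops $U(A)$ generate a proper subvariety of the variety of Moufang loops, and for $n\geq 4$ the loop $F_n$ cannot be embedded into any $U(A)$.
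\end{thm}

The closest earlier work concerns the commutative case. Grishkov and Shestakov \cite{GS} embedded the free commutative Moufang loops of exponent 3 and rank at most 6 into loops $U(A)$, and they reduced the case of rank 7 to the validity of one explicit identity. Their method is to compare lowest terms of loop words with expressions in a Grassmann algebra of characteristic 3. Another Grassmann algebra model of commutative Moufang loops is due to Malbos \cite{Mal}. Theorem \ref{t1} does not bear on the commutative problem, since there $c=1$ and (\ref{main-id}) is trivial.

For the general case, Sandu \cite{San} claimed that every free Moufang loop can be embedded into some $U(A)$. Theorem \ref{t1} shows that this claim is false. (In the proof of Theorem 1 of the preprint version, the sum of the coefficients of an element $1-u$ is computed in two different loop algebras, and the values $1$ and $0$ are taken for a contradiction.)

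\medskip
We also use a Grassmann algebra, but in characteristic 2, and with a Poisson bracket in place of the derivation of \cite{GS}. Let $G$ be the Grassmann algebra of a free restricted Lie algebra over $\F$. Its augmentation ideal $P$ carries a bracket $\{f,g\}$ and a restricted square $f'$. We prove that $P$ is a Moufang loop under the multiplication
\bq\label{prod}
\begin{array}{rcl}
f*g&=&f+g+fg'+g\{f,g\}\\[1mm]
&&+\,fg'\{f,g\}+gf'g'+fg\{f,g'\},
\end{array}
\eq
and that (\ref{main-id}) fails in this loop.

The prime 2 cannot be avoided here. A free group is residually a finite $p$-group for every prime $p$, but free Moufang loops behave differently.

\begin{thm}\label{t2}
Identity (\ref{main-id}) holds in every Moufang loop of odd exponent and in every finite simple Moufang loop. Therefore, for $n\geq 4$, the loop $F_n$ is neither residually finite of odd order nor residually finite simple. In particular, it is not residually a finite $p$-loop for any odd prime $p$.
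\end{thm}

Finally, the embedding cannot be restored by factoring out a central, an associative or a solvable normal subloop.

\begin{thm}\label{t3}
Let $S$ be the intersection of the kernels of all homomorphisms from $F_\infty$ to loops $U(A)$. Then $S$ is neither associative nor solvable. There are infinitely many varieties of Moufang loops that contain all the loops $U(A)$.
\end{thm}

The loops $F_1$ and $F_2$ are groups, so they embed into their group rings. Thus $n=3$ is the only rank for which we do not decide the embedding problem.

\section{Constructions}
\hspace{\parindent}
Let $X$ be a countably infinite set, and let $\LL$ be the free restricted Lie algebra over $\F$ on $X$. This is the smallest subspace of the free associative algebra on $X$ that contains $X$ and is closed under commutators and squares \cite[Ch.~V]{Jac}. Let $G$ be the Grassmann algebra of the space $\LL$, that is, the symmetric algebra of $\LL$ modulo the squares of the elements of $\LL$. From now on, juxtaposition in $G$ means this commutative and associative product.

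The commutator of $\LL$ extends to a Poisson bracket on $G$. This is an alternating bracket that satisfies the Jacobi identity and for which every map $d_f:g\mapsto\{f,g\}$ is a derivation. In characteristic 2 the bracket is also symmetric.

The algebra $G$ is graded by the degrees in the generators from $X$; for instance, $x\{x,y\}$ has degree 2 in $x$ and total degree 3. By the {\it components} of an element we mean its multihomogeneous components. Let $G_{\geq k}$ be the span of the components of total degree at least $k$, and put $P=G_{\geq1}$. Then $f^2=0$ for all $f\in P$. Put
$$
J(f,g,h)=f\{g,h\}+g\{h,f\}+h\{f,g\}.
$$
This function is trilinear and symmetric, and it vanishes when two of its arguments coincide.

\begin{lem}\label{nondeg}
(i) If $0\neq f\in P$ and $z\in X$ does not occur in $f$, then $\{f,z\}\notin zG$. In particular, $d_f\neq0$.

(ii) If nonzero elements $f_1,f_2,f_3\in P$ involve pairwise disjoint sets of generators, then $J(f_1,f_2,f_3)\neq0$.
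\end{lem}

{\em Proof.}
Let $X_1,X_2,X_3$ be disjoint subsets of $X$, and let $B_i\supseteq X_i$ be a basis of the restricted subalgebra of $\LL$ generated by $X_i$. The elements of $B_1\cup B_2\cup B_3$, together with the commutators $[l,m]$ for $l\in B_i$, $m\in B_j$, $i<j$, are linearly independent in the free associative algebra. Include them in a basis of $\LL$, and regard the elements of $G$ as square-free polynomials in this basis. If $f_i$ involves only generators from $X_i$, then
$$
\{f_i,f_j\}=\sum_{l\in B_i,\ m\in B_j}\frac{\partial f_i}{\partial l}\,\frac{\partial f_j}{\partial m}\,[l,m].
$$
A nonconstant square-free polynomial has a nonzero partial derivative.

Taking $f_1=f$ and $f_2=z$, we see that $\{f,z\}$ is a nonzero polynomial in which the variable $z$ does not appear. This gives (i). For $l\in B_1$ and $m\in B_2$, the coefficient of $[l,m]$ in $J(f_1,f_2,f_3)$ is $(\partial f_1/\partial l)(\partial f_2/\partial m)f_3$. For suitable $l,m$ this is a product of nonzero polynomials in disjoint sets of variables, which gives (ii). $\Box$

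\smallskip
The next lemma describes the restricted Poisson structure of $G$. For this notion see \cite{BK}, and \cite{BEL} for characteristic 2.

\begin{lem}\label{square}
For every $f\in P$ there is a unique $f'\in P$ such that $d_f^2=d_{f'}$. For $f,g\in P$ we have
\bq\label{rules}
(f+g)'=f'+g'+\{f,g\},\qquad (fg)'=fg\{f,g\},\qquad \{f,f'\}=0 .
\eq
Every map $X\to P$ extends to an endomorphism of $G$ that preserves the bracket and the operation $f\mapsto f'$.
\end{lem}

{\em Proof.}
Uniqueness follows from Lemma \ref{nondeg}(i). For $l\in\LL$ we take for $l'$ the restricted square of $l$; the derivations $d_l^2$ and $d_{l'}$ agree on $\LL$, hence on $G$. By the Jacobi identity,
$$
d_{f+g}^2=d_f^2+d_g^2+d_{\{f,g\}}.
$$
Since $f^2=g^2=0$, we also have
$$
d_{fg}^2=(fd_g+gd_f)^2=\{f,g\}(fd_g+gd_f)+fg\,d_{\{f,g\}}=d_{fg\{f,g\}}.
$$
This proves existence and the first two formulas. The third one is $d_f^2f=0$.

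Thus $P$ is a restricted Lie algebra, and a map $X\to P$ extends to a restricted homomorphism $\LL\to P$. As squares vanish in $P$, this homomorphism extends to an endomorphism of $G$. The endomorphism preserves the bracket by the Leibniz rule, and it preserves $f\mapsto f'$ by (\ref{rules}). $\Box$

\smallskip
We call these endomorphisms {\it substitutions}. By (\ref{rules}), the operation $f\mapsto f'$ doubles the degrees of a multihomogeneous element, and congruence modulo $G_{\geq k}$ is compatible with all our operations. Suppose that a component has degree $n_i$ in $x_i$, and that each $x_i$ is replaced by an element of $G_{\geq k_i}$. Then the result lies in $G_{\geq k}$, where $k=\sum n_ik_i$. The same estimate holds for the degree in one fixed generator.

\begin{prop}\label{loop}
The set $P$ with multiplication (\ref{prod}) is a Moufang loop of exponent $4$ with identity element $0$.
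\end{prop}

For the proof we build a 3-net with a reflection in each of its lines. The passage from such a net to a Moufang loop is the standard one from the theory of groups with triality \cite{Doro,HN}. Our reflections are symplectic transvections whose coefficients lie in a Poisson algebra.

Consider the Poisson algebra
$$
E=G\otimes\F[e_1,e_2]/(e_1^2,e_2^2),\qquad \{e_1,e_2\}=1,\quad \{e_i,G\}=0,
$$
and put $e_3=e_1+e_2$. Then $\{e_i,e_j\}=1$ for $i\neq j$. The algebra $E$ is local, and every element of its maximal ideal has square zero. Hence $\l^2=1$ for every invertible $\l\in E$.

A {\it root of type} $k$ is an element $f\in e_k+PE+\F e_1e_2$ such that $d_f^2=0$ on $E$. A {\it line of type} $k$ is a principal ideal $fE$ generated by such a root. The bracket of two roots is invertible if and only if their types are different.

For a root $f$ define
$$
\s_f(g)=g+f\{f,g\},\qquad g\in E.
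$$
Write $d=d_f$. Since $f^2=0$ and $d^2=0$, the map $\s_f$ is multiplicative, $\s_f^2=1$, and $\{f\,dg,f\,dh\}=0$. Hence
$$
\{\s_fg,\s_fh\}=\{g,h\}+f\{dg,h\}+f\{g,dh\}+2\,dg\,dh=\s_f\{g,h\}.
$$
So $\s_f$ is a Poisson automorphism. It therefore maps roots to roots, preserving the type of $f$ and interchanging the other two types.

Two roots that generate the same line differ by an invertible factor $\l$, and $\l f\{\l f,g\}=f\{f,g\}$. So $\s_f$ depends only on the line $\ell=fE$, and we may write $\s_\ell$. If $f$ and $g$ are roots of different types and $\kappa=\{f,g\}$, then $g+\kappa f=\kappa(f+\kappa g)$. Thus for lines $\ell,m$ of different types we may put
$$
\ell\vee m=\s_\ell(m)=\s_m(\ell).
$$
This is a line of the third type. We have $\ell\vee m=m\vee\ell$ and $\ell\vee(\ell\vee m)=m$, and all the reflections $\s_f$ preserve the operation $\vee$.

\begin{lem}\label{lines}
Let $\{i,j,k\}=\{1,2,3\}$. The map
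$$
w\mapsto\li{w}{ij}=(e_k+w+w'e_i)E
$$
is a bijection from $P$ onto the set of lines of type $k$.
\end{lem}

{\em Proof.}
Let $g=e_k+w+qe_i$ with $w,q\in P$. Then $d_ge_i=1$, $d_ge_k=q$, and $d_gh=\{w,h\}+e_i\{q,h\}$ for $h\in G$. Consequently,
\bq\label{dg2}
d_g^2e_i=0,\qquad d_g^2e_k=\{w,q\},\qquad d_g^2h=\{w'+q,h\}+e_i\{\{w,q\},h\}.
\eq
If $q=w'$, then the derivation $d_g^2$ vanishes on generators of $E$, so $g$ is a root. The quotient $E/(gE+e_iE)$ is naturally identified with $G$, and the image of $e_k$ in it is $w$. So our map is injective.

Now let $f$ be any root of type $k$. Write $f=f_0+\l e_k$ with $f_0,\l\in G+Ge_i$. Then $\l$ is invertible and $f_0\in P+Pe_i$. So $g=\l f$ has the form $e_k+w+qe_i$ with $w,q\in P$. The ideal $fE=gE$ is invariant under $d_f$ and $d_g$, and on $E/gE$ we have
$$
d_g=\l d_f,\qquad d_g^2=\l\{f,\l\}d_f=\{f,\l\}d_g .
$$
Applying the last equality to $e_i$, we get $\{f,\l\}\in gE$. Hence $d_g^2E\subseteq gE$. Reducing the last formula of (\ref{dg2}) modulo $gE+e_iE$, we obtain $\{w'+q,h\}=0$ for all $h\in G$. By Lemma \ref{nondeg}(i), $q=w'$. $\Box$

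\smallskip
{\em Proof of Proposition \ref{loop}.}
The reflection $\s_{e_k}$ fixes $G$ and $e_k$, and it interchanges $e_i$ and $e_j$. So these three reflections generate a group $S_3$, which acts on the symbols $\li{w}{ij}$ by permuting the indices. Define a multiplication on $P$ by
\bq\label{net}
\li{f*g}{ik}=\li{f}{ij}\vee\li{g}{jk}.
\eq
By the action of $S_3$, it does not depend on the choice of the ordering $(i,j,k)$ of $1,2,3$. Any two of the three lines in (\ref{net}) determine the third, so $(P,*)$ is a quasigroup. Since $\li{0}{ij}=e_kE$, the element $0$ is its identity.

Apply the reflection $\s$ in the line $\li{h}{12}$ to the equality $\li{f*g}{21}=\li{f}{23}\vee\li{g}{31}$. We get
$$
\s\li{f*g}{21}=\li{h*f}{13}\vee\li{g*h}{32}=\li{(h*f)*(g*h)}{12}.
$$
Thus $(h*f)*(g*h)$ depends only on $h$ and $f*g$. Replacing the pair $(f,g)$ by $(f*g,0)$, we obtain the Moufang identity
$$
(h*f)*(g*h)=(h*(f*g))*h .
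$$

Let us check that this multiplication is (\ref{prod}). The lines $\li{f}{12}$ and $\li{g}{23}$ are generated by
$$
V=(1+f')e_1+e_2+f,\qquad W=e_1+g'e_2+g .
$$
The element $f*g$ is the image of $e_2$ modulo $e_1$ and $V+\{V,W\}W$. Modulo $e_1$ we have
$$
\{V,W\}\equiv\kappa+e_2\{f,g'\},\qquad\hbox{where }\ \kappa=1+g'+f'g'+\{f,g\},
$$
and therefore
$$
V+\{V,W\}W\equiv(f+\kappa g)+\mu e_2,\qquad\hbox{where }\ \mu=1+\kappa g'+g\{f,g'\}.
$$
Since $\mu^2=1$, we get $f*g=\mu f+\mu\kappa g$. Now $\kappa g'=g'+g'\{f,g\}$, so
$$
\begin{array}{l}
\mu f=f+fg'+fg'\{f,g\}+fg\{f,g'\},\\[1mm]
\mu\kappa g=\kappa g+gg'=g+g\{f,g\}+gf'g'.
\end{array}
$$
This is (\ref{prod}).

Finally, $f*f=ff'$, and $(ff')'=ff'\{f,f'\}=0$. Hence $(f*f)*(f*f)=0$. $\Box$

\smallskip
By (\ref{prod}), substitutions are endomorphisms of the loop $P$. Our theorems rest on the following result.

\begin{thm}\label{ma}
Let $x,y,u,z$ be distinct elements of $X$. The values in $(P,*)$ of the two sides of (\ref{main-id}) are not congruent modulo $G_{\geq14}$.
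\end{thm}

Let us explain what happens. In an alternative ring, $c$ is a linear combination of $1,a,b$. So $a,b,c$ associate for all the multiplications $\circ_z$ at once. In the loop $P$, the element $c$ agrees with the product of $a$ and $b$ only in the lowest degree. Passing from $*$ to $\circ_z$ changes this product by a term $J(a,b,z)$. This in turn changes the associator of $a,b,c$ by a term $J(a,b,J(a,b,z))$, which we show to be nonzero.

\section{Identity (\ref{main-id}) in $U(A)$ and in loops of odd exponent}

\begin{lem}\label{iso}
Let $M$ be a Moufang loop and $u\in M$. Then $(M,\circ_u)$ is a Moufang loop with the same identity element. Powers, inverses and products of the form $sts$ are the same in the two loops.
\end{lem}

{\em Proof.}
The formula $(s\circ_ut)u=s\cdot tu$ shows that $(M,\circ_u)$ is isotopic to $M$, and $1$ is clearly its identity. So it is a Moufang loop. For every integer $n$ we have $s\circ_us^n=(s\cdot s^nu)u^{-1}=s^{n+1}$. Finally,
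$$
s\circ_u(t\circ_us)=(s(t\cdot su))u^{-1}=((sts)u)u^{-1}=sts.\quad\Box
$$

\begin{prop}\label{alt}
Identity (\ref{main-id}) holds in $U(A)$ for every unital alternative ring $A$.
\end{prop}

{\em Proof.}
For $u\in U(A)$, the formula $s\circ_ut=(s\cdot tu)u^{-1}$ defines a biadditive operation on the whole of $A$. (It is an isotope of $A$ in the sense of \cite{Mc}.) By the alternative laws, $s\circ_us=s^2$ for all $s\in A$. Linearizing, we get
$$
x\circ_uy+y\circ_ux=xy+yx .
$$
Multiplication on the right by $(xy)^{-1}$ gives $a+b=1+c$.

The map
$$
s\mapsto(a\circ_zb)\circ_zs-a\circ_z(b\circ_zs)
$$
is additive on $A$. It vanishes at $1$, $a$ and $b$, because the loop $(U(A),\circ_z)$ is diassociative. Hence it vanishes at $c=a+b-1$. $\Box$

\smallskip
In loops of odd exponent we use square roots in place of addition, in the spirit of Glauberman \cite{Gl}.

\begin{prop}\label{odd}
Identity (\ref{main-id}) holds in every Moufang loop $M$ of odd exponent.
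\end{prop}

{\em Proof.}
Let $m=2k-1$ be the exponent of $M$. Let $B$ be the free group of exponent $m$ on generators $\xi,\eta$, and let $w\mapsto w^*$ be its antiautomorphism fixing $\xi$ and $\eta$. Put $g=(\xi\eta)(\eta\xi)^{-1}$ and $w=g^k\eta\xi$. Then
\bq\label{mid}
w(\eta\xi)^{-1}w=g^{2k}\eta\xi=\xi\eta .
\eq
Moreover,
$$
w^*=\xi\eta\,((\xi\eta)^{-1}\eta\xi)^k=g^{-k}\xi\eta=g^{1-k}\eta\xi=w .
$$
Hence $w=w^k(w^k)^*$. So $w$ is obtained from $1$ by a sequence of operations $t\mapsto sts$ with $s\in\{\xi^{\pm1},\eta^{\pm1}\}$.

Let $x,y,u,z\in M$. By Lemma \ref{iso}, the elements $x,y$ generate a group of exponent dividing $m$ both in $M$ and in $(M,\circ_u)$. By the same lemma, $w(x,y)$ has the same value $j$ in the two loops. Evaluating (\ref{mid}) in both of them, we get
\bq\label{mid2}
j(yx)^{-1}j=xy,\qquad j(y\circ_ux)^{-1}j=x\circ_uy .
\eq

Right translations of a Moufang loop preserve the operation $st^{-1}s$. Indeed, let $L_s$ and $R_s$ be the left and right translations, and let $U_s=L_sR_s$. The identity $(sv\cdot t)v=s(vtv)$ says that $L_{sv}=R_v^{-1}L_sU_v$. Together with $L_sL_t^{-1}L_s=L_{st^{-1}s}$, this gives
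$$
L_{sv}L_{tv}^{-1}L_{sv}=R_v^{-1}L_{st^{-1}s}U_v=L_{(st^{-1}s)v}.
$$

Now translate (\ref{mid2}) by $v=(xy)^{-1}$. For $d=jv$ we obtain $dc^{-1}d=1$ and $db^{-1}d=a$. By Lemma \ref{iso}, the equalities $c=d^2$ and $a=db^{-1}d$ also hold in $(M,\circ_z)$. So $a,b,c$ lie in the subloop of $(M,\circ_z)$ generated by $b$ and $d$, which is a group. $\Box$

\section{Identity (\ref{main-id}) in the loop $P$}
\hspace{\parindent}
In this section all loop operations, including $\circ_u$ and $\circ_z$, are taken in $(P,*)$. Put
$$
Q(f,g)=fg'+g\{f,g\}.
$$
This function is additive in $f$, and by (\ref{rules})
\bq\label{polar}
Q(f,g+h)=Q(f,g)+Q(f,h)+J(f,g,h).
\eq

\begin{lem}\label{cubic}
For $f,g,h\in P$ and $e\in G_{\geq3}$, the following congruences hold modulo $G_{\geq5}$:

(i) $f*g\equiv f+g+Q(f,g)$;

(ii) $(f+e)*g\equiv f*(g+e)\equiv f*g+e$;

(iii) $f*(g*h)\equiv(f*g)*h+J(f,g,h)$;

(iv) $f\circ_hg\equiv f*g+J(f,g,h)$.
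\end{lem}

{\em Proof.}
Item (i) is clear from (\ref{prod}), and (ii) follows from (i) and (\ref{polar}). By (i) and (ii),
$$
\begin{array}{l}
f*(g*h)\equiv f+g+h+Q(g,h)+Q(f,g+h),\\[1mm]
(f*g)*h\equiv f+g+h+Q(f,g)+Q(f+g,h).
\end{array}
$$
So (iii) follows from (\ref{polar}). By (ii) and (iii), $f*(g*h)\equiv(f*g+J(f,g,h))*h$. Multiplying on the right by the inverse of $h$, we get (iv). $\Box$

\smallskip
Fix distinct $x,y,u,z\in X$, and let $a,b,c\in P$ be the values of the words (\ref{abc}). They do not involve $z$. Put
$$
\a=J(x,y,u),\qquad \b=Q(x,y)+Q(y,x)=xy'+yx'+(x+y)\{x,y\}.
$$
Both elements are homogeneous of total degree 3. By Lemma \ref{cubic},
\bq\label{lead}
a\equiv\a,\qquad b\equiv\a+\b,\qquad c\equiv\b\pmod{G_{\geq5}}.
\eq
Define a linear operator $D$ on $G$ by
$$
Df=J(\a,\b,f)=J(\a,\a+\b,f).
$$

\begin{lem}\label{D2}
$D^2z\neq0$.
\end{lem}

{\em Proof.}
We have $Df=\{\a\b,f\}+\{\a,\b\}f$. Since $\{\a,\b\}^2=0$, formulas (\ref{rules}) give
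$$
D^2z=\{\gamma,z\}+\{\a\b,\{\a,\b\}\}\,z,\qquad\hbox{where }\ \gamma=(\a\b)'=\a\b\{\a,\b\}.
$$
By Lemma \ref{nondeg}(i), it suffices to prove that $\gamma\neq0$.

Let $N$ be the Lie algebra over $\F$ with basis $x,y,u,\xi,\eta,v,w,t$ in which
$$
[x,y]=v,\qquad [y,u]=w,\qquad [x,w]=[u,v]=t,
$$
and the other pairs of basis elements commute. The only nontrivial instance of the Jacobi identity is the one for $x,y,u$, and it reads $t+0+t=0$. We have $({\rm ad}\,n)^2=0$ for every basis element $n$, and $\xi,\eta$ are central. By Jacobson's theorem \cite[Ch.~V, \S7]{Jac}, $N$ is therefore a restricted Lie algebra in which $x'=\xi$, $y'=\eta$, and $n'=0$ for the other basis elements.

Map $\LL$ onto $N$ by sending $x,y,u$ to the elements with the same names and the other generators to $0$. This induces a Poisson homomorphism from $G$ to the Grassmann algebra of $N$. In the latter algebra
$$
\a=xw+uv,\qquad \b=x(\eta+v)+y(\xi+v),
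$$
and
$$
\{\a,x\}=xt,\qquad \{\a,y\}=wv+vw=0,\qquad \{\a,v\}=vt,\qquad \{\a,\xi\}=\{\a,\eta\}=0 .
$$
Hence
$$
\begin{array}{l}
\{\a,\b\}=xt(\eta+v)+(x+y)vt=t(x\eta+yv),\\[1mm]
\b\{\a,\b\}=txy\,(\eta(\xi+v)+v(\eta+v))=txy\xi\eta .
\end{array}
$$
So the image of $\gamma$ is $uvtxy\xi\eta$. This is a product of distinct basis elements, and it is nonzero. $\Box$

\medskip
{\bf Proof} of Theorem \ref{ma}.
Write $\circ$ for $\circ_z$. Take three more generators $p,q,r\in X$ and put
$$
\Phi(p,q,r)=(p\circ q)\circ r+p\circ(q\circ r).
$$
We must prove that $\Phi(a,b,c)\notin G_{\geq14}$.

{\bf Step 1.} By Lemma \ref{cubic},
\bq\label{theta}
p\circ q=p+q+Q(p,q)+J(p,q,z)+\Theta,\qquad\Theta\in G_{\geq5}.
\eq
Since $0$ is the identity for $\circ$, the element $\Theta$ vanishes under each of the substitutions $p\mapsto0$ and $q\mapsto0$. So every component of $\Theta$ involves both $p$ and $q$.

Compute $\Phi$ modulo $G_{\geq5}$ by Lemma \ref{cubic}. The terms containing $z$ add up to
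$$
J(p,q,z)+J(p+q,r,z)+J(q,r,z)+J(p,q+r,z)=0 .
$$
Hence $\Phi(p,q,r)\equiv J(p,q,r)$ modulo $G_{\geq5}$. Replacing $r$ by $p\circ q+r$, we get
\bq\label{psi}
\Phi(p,q,\,p\circ q+r)=J(p,q,r)+\Psi,\qquad\Psi\in G_{\geq5}.
\eq
The left side vanishes for $p=0$ and for $q=0$. It also vanishes for $r=0$, since the loop $(P,\circ)$ is diassociative by Lemma \ref{iso}. So every component of $\Psi$ involves each of $p,q,r$.

{\bf Step 2.} Put $h=c+a\circ b$. By (\ref{lead}) we have $a+b+c\in G_{\geq5}$. By (\ref{theta}) we have $a\circ b+a+b\in G_{\geq7}$. Therefore $h\in G_{\geq5}$.

Let $h_1$ be the part of $h$ of degree 1 in $z$. It is the sum of $J(a,b,z)$ and of the values at $p=a$, $q=b$ of those components of $\Theta$ that are linear in $z$. Such components have degree at least 4 in $p,q$, so their values lie in $G_{\geq13}$. By (\ref{lead}),
\bq\label{h1}
h_1\equiv Dz\pmod{G_{\geq9}}.
\eq

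{\bf Step 3.} Substitute $p\mapsto a$, $q\mapsto b$, $r\mapsto h$ in (\ref{psi}), keeping $z$ fixed. The left side becomes $\Phi(a,b,c)$.

Consider a component of $\Psi$, and let $l$ be its degree in $z$. If $l\geq2$, then its value has no part linear in $z$. If $l\leq1$, then the component has degree at least $5-l$ in $p,q,r$, and degree at least 1 in $r$. Since $a,b\in G_{\geq3}$ and $h\in G_{\geq5}$, all terms of its value have total degree at least
$$
3(4-l)+5+l\geq15 .
$$

Thus, modulo $G_{\geq15}$, the part of $\Phi(a,b,c)$ linear in $z$ equals $J(a,b,h_1)$. By (\ref{lead}) and (\ref{h1}), this is congruent to $D^2z$. The element $D^2z$ is homogeneous of total degree 13, and it is nonzero by Lemma \ref{D2}. $\Box$

\medskip
{\bf Proof} of Theorem \ref{t1}.
The identity holds in $U(A)$ by Proposition \ref{alt}. The elements of $P$ that involve only $x,y,u,z$ form a subloop. Its image modulo $G_{\geq14}$ is a finite-dimensional vector space over $\F$. So this image is a finite Moufang $2$-loop of exponent 4, and by Theorem \ref{ma} it does not satisfy (\ref{main-id}).

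It follows that the two sides of (\ref{main-id}), evaluated at four free generators, are distinct elements of $F_n$ for $n\geq4$. They have the same image under every homomorphism $F_n\to U(A)$. $\Box$

\medskip
{\bf Proof} of Theorem \ref{t2}.
Loops of odd exponent are covered by Proposition \ref{odd}. They include all finite Moufang loops of odd order, since the order of an element divides the order of the loop.

By Liebeck's theorem \cite{Li}, a finite simple Moufang loop is either a group or a Paige loop. A group lies in the unit group of its group ring. A Paige loop is the quotient by $\{\pm1\}$ of the loop of split octonions of norm 1 over a finite field. In both cases (\ref{main-id}) holds by Proposition \ref{alt}.

Hence no homomorphism from $F_n$ to any of these loops separates the two sides of (\ref{main-id}), although they are distinct in $F_n$. $\Box$

\medskip
{\bf Proof} of Theorem \ref{t3}.
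Let $[p,q,r]=(pq\cdot r)(p\cdot qr)^{-1}$ denote the loop associator. Let $t_0\in F_\infty$ be the left side of (\ref{main-id}) multiplied by the inverse of the right side. Define $t_{k+1}$ as the associator of three copies of $t_k$ written in disjoint sets of variables. Then $t_k\in S$ for all $k$, and $t_k$ lies in the $k$-th derived subloop of $S$.

We claim that $t_k$ has a nonzero value in $P$ when its variables are replaced by distinct elements of $X$. For $k=0$ this is Theorem \ref{ma}. By Lemma \ref{cubic}, for $p,q,r\in X$ the associator $[p,q,r]$ in $P$ is congruent to $J(p,q,r)$ modulo $G_{\geq5}$. Each of its components involves $p$, $q$ and $r$. Let $f_1,f_2,f_3$ be the parts of lowest total degree of the values of the three copies of $t_k$. Then the value of $t_{k+1}$ is $J(f_1,f_2,f_3)$ plus terms of higher degree. It is nonzero by Lemma \ref{nondeg}(ii), and the claim follows by induction.

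Thus $t_k\neq1$ for all $k$, and $S$ is neither associative nor solvable.

Let ${\cal V}_k$ be the variety of Moufang loops defined by $t_k=1$. Then ${\cal V}_0\subseteq{\cal V}_1\subseteq\cdots$, and all these varieties contain the loops $U(A)$. For a given $k$, the loop $P/G_{\geq n}$ does not belong to ${\cal V}_k$ when $n$ is large. On the other hand, it belongs to ${\cal V}_l$ as soon as $3^l\geq n$, because all values of $t_l$ in $P$ lie in $G_{\geq3^l}$. So the chain does not stabilize. $\Box$

\end{document}
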